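\documentclass[12pt]{amsart}
\usepackage{fullpage,url,amssymb}

\newcommand{\defi}[1]{\textsf{#1}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\calF}{{\mathcal F}}
\newcommand{\calK}{{\mathcal K}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\trdeg}{trdeg}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A model complete field with a polynomial pairing function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a field $K$ of characteristic $0$ and a polynomial that maps $K \times K$ bijectively onto $K$. The theory of $K$ is decidable and model complete, so a model complete field need not be algebraically bounded.
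\end{abstract}

\maketitle

\section{Introduction}

Junker and Koenigsmann \cite{JK} proved that a model complete field is algebraically bounded, provided that it is large (see \cite{JY1} for the translation from their terminology). Here \defi{model complete} refers to the theory of the field in the language of rings, and \defi{large} means that every curve with a smooth rational point has infinitely many rational points. A field $K$ is \defi{algebraically bounded} \cite{vdD} if for each formula $\phi(\mathbf{z},x)$ there are finitely many polynomials $P_j \in K[\mathbf{z},x]$ such that every finite set of the form $\phi(\mathbf{c},K)$ consists of zeros of some nonzero $P_j(\mathbf{c},x)$. This property gives the definable sets a dimension theory.

As far as we know, it has remained open whether largeness can be dropped. The first infinite model complete fields that are not large were found by Johnson and Ye \cite{JY2}, and they are algebraically bounded too. So are the higher-dimensional analogues of Szachniewicz and Ye \cite{SY}, under an indecomposability hypothesis.

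We show that algebraic boundedness can fail to the extent that a single polynomial identifies the plane with the line.

\begin{theorem}
\label{T:main}
Let $p$ be a sufficiently large prime.
\begin{enumerate}
\item[(a)] Every transcendental $t \in \R$ lies in a countable subfield $K \subset \R$ such that $x^p+ty^p$ induces a bijection $K \times K \to K$.
\item[(b)] There exist a field $K$ of characteristic $0$ and $t \in K$ such that $x^p+ty^p$ induces a bijection $K \times K \to K$, and the theory of $K$ in the language of rings is model complete and decidable.
\end{enumerate}
\end{theorem}

\begin{corollary}
There is a model complete field that is not algebraically bounded.
\end{corollary}

\begin{proof}
Take $K$ as in (b), and let $\phi(z,x)$ be $\exists y\,(x^p+ty^p=z)$. Each set $\phi(c,K)$ has one element. If $K$ were algebraically bounded, then the product $P$ of the nonzero $P_j$ would satisfy $P(x^p+ty^p,x)=0$ for all $x,y \in K$. But $K$ is infinite, and the polynomials $x^p+ty^p$ and $x$ are algebraically independent.
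\end{proof}

\begin{remark}
We know of no earlier example of a polynomial bijection $K \times K \to K$ in characteristic $0$, even without conditions on the theory of $K$. (In characteristic $2$ there is $x^2+ty^2$ over $\F_2(t)$.) The question for $K=\Q$ was asked in \cite{MO}. Following a strategy of Tao \cite{Tao}, Bresciani \cite{Bre} deduced a negative answer from the Bombieri--Lang conjecture, a proof of which has now been announced \cite{OAI}. Theorem~\ref{T:main} shows that the negative answer does not extend to all fields of characteristic $0$. We use neither \cite{Bre} nor \cite{OAI}.
\end{remark}

\begin{remark}
Cornelissen \cite[Proposition~8]{Cor} showed that polynomials $x^m+ty^m$ give \emph{injections} over suitable function fields; Lemma~\ref{L:start} is a version of this. Our task is to adjoin missing values without losing injectivity. This requires control of all maps from a twisted Fermat curve to a twisted Fermat surface of the same degree. Over an algebraically closed field there are many: besides the plane sections, there is, for example, the map $(X^2:-Y^2:-X:Y)$ on the curve $X^p+Y^p=1$.
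\end{remark}

\begin{remark}
The idea of obtaining a model complete field by forbidding points on a fixed variety, with a degree bound making the axioms first-order, comes from \cite{JY2} and \cite{SY}. The main theorem of \cite{SY} does not cover our surface, which contains lines. Our use of Ax's theorem to handle a large exponent is modeled on its use by Zilber \cite{Zil} and by Bays, Kirby, and Wilkie \cite{BKW}.
\end{remark}

\begin{remark}
The proof does not give an explicit value of $p$. In both parts of Theorem~\ref{T:main} the coefficient $t$ is transcendental, and we do not decide whether some algebraic extension of $\Q$ admits a polynomial bijection.
\end{remark}

\section{Proof of theorem}

All fields have characteristic $0$. Let $R$ be the field of real algebraic numbers, and let $p \ge 41$ be a prime. Given an element $t$ of a field $L$, put $f(x,y):=x^p+ty^p$. A \defi{collision} in $L$ is a solution of
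\begin{equation}
\label{E:surface}
	x^p+ty^p-z^p-tw^p=0
\end{equation}
in $L^4$ with $(x,y) \ne (z,w)$. Call $L$ \defi{good} if it contains $R$ and has no collision. A good field contains no primitive $p$th root of unity $\zeta$ and no $p$th root $\tau$ of $t$, since $(\zeta,0,1,0)$ and $(\tau,0,0,1)$ would be collisions. Call a solution of \eqref{E:surface} \defi{nondegenerate} if no two of the four terms have sum $0$. In that case at most one term is $0$, and no nonempty proper subset of the nonzero terms has sum $0$.

For functions $x_0,\dots,x_n$, not all $0$, on a smooth projective curve over an algebraically closed field, let $\deg(x_0:\dots:x_n):=-\sum_P \min_i \ord_P x_i$. The degree of a function $x$ is $\deg(1:x)$.

\begin{lemma}
\label{L:nondegenerate}
If $L$ contains no primitive $p$th root of unity and no $p$th root of $t$, then every collision in $L$ is nondegenerate.
\end{lemma}

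\begin{proof}
If two terms of \eqref{E:surface} have sum $0$, then so do the other two. If $x^p=z^p$ and $ty^p=tw^p$, then $(x,y)=(z,w)$. In the other two pairings, each pair has exactly one term involving $t$. Since neither $t$ nor $-t$ is a $p$th power, all four coordinates are then $0$.
\end{proof}

\begin{lemma}
\label{L:height}
Let $C$ be a smooth projective curve of genus $g$ over an algebraically closed field $k$, and let $t \in k(C)^\times$ have degree $d$. Then every nondegenerate solution of \eqref{E:surface} in $k(C)$ satisfies
\[
	(p-12)\deg(x:y:z:w) \le 6g+7d.
\]
\end{lemma}

\begin{proof}
We use the following case of the theorem of Brownawell and Masser \cite{BM} and Voloch \cite{Vol}. If $u_1+\dots+u_m=0$ in $k(C)$ with $m \in \{3,4\}$, no nonempty proper subsum vanishes, and all zeros and poles of the $u_i$ lie in a finite set $\Sigma$, then $\deg(u_1:\dots:u_m) \le 3(\#\Sigma+2g)$.

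Let $e=\deg(x:y:z:w)$. Take for the $u_i$ the nonzero terms of \eqref{E:surface}, divided by one of them. The coordinates $x,y,z,w$ may be viewed as sections of a line bundle of degree $e$, so we can take $\#\Sigma \le 4e+2d$. Also $\deg(u_1:\dots:u_m) \ge pe-d$. Thus $pe-d \le 12e+6d+6g$.
\end{proof}

\begin{lemma}
\label{L:start}
Let $L$ be the function field of a geometrically integral curve of genus $g$ over $R$, and let $t \in L$ have degree $d>0$. If $p>6g+7d+12$, then $L$ is good.
\end{lemma}

\begin{proof}
Since $R$ is algebraically closed in $L$ and $0<d<p$, Lemma~\ref{L:nondegenerate} applies. By Lemma~\ref{L:height}, a collision has degree $0$, so it can be scaled to lie in $R^4$. But $t \notin R$, so \eqref{E:surface} then forces $y^p=w^p$ and $x^p=z^p$.
\end{proof}

\begin{lemma}
\label{L:monomial}
The following holds for all sufficiently large $p$. Let $k$ be algebraically closed, and let $C$ be the smooth projective curve over $k$ with affine equation $X^p+Y^p=1$. Suppose that $s_1,\dots,s_4 \in k(C)^\times$ satisfy $\sum s_i^p=0$, and that $s_i/s_j \notin k$ for $i \ne j$. Then each $s_i/s_j$ has the form $\lambda X^aY^b$ with $\lambda \in k^\times$ and with $a,b \in \Z$ of absolute value at most $4$.
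\end{lemma}

\begin{proof}
We may assume that $s_4=1$. No nonempty proper subsum of $\sum s_i^p$ vanishes, so Lemma~\ref{L:height} with $t=1$ gives
\[
	\deg(s_1:s_2:s_3:s_4) \le \frac{3(p-1)(p-2)}{p-12} \le 4p.
\]
The function $X^aY^b$ has order $a$ at each of the $p$ zeros of $X$, and order $b$ at each of the $p$ zeros of $Y$. So the bound on $a$ and $b$ is automatic, and we need only prove that each $s_i$ lies in $k^\times X^\Z Y^\Z$.

We use two facts about a smooth plane curve of degree $p$, both contained in a theorem of Max Noether \cite[Theorem~2.1]{Har}. Every nonconstant function has degree at least $p-1$. Every effective divisor $D$ of degree at most $np$, where $0 \le n \le p-3$, satisfies $h^0(D) \le (n+1)(n+2)/2$. The poles of $X,Y,s_1,s_2,s_3$ are bounded by a single effective divisor of degree at most $5p$. Hence, if $5m \le p-3$, the monomials of degree at most $m$ in these five functions span a $k$-vector space of dimension at most $(5m+1)(5m+2)/2$.

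Suppose that there are counterexamples for infinitely many $p$. Let $\calK \subset \calF$ be the ultraproduct of the corresponding fields $k \subset k(C)$, with respect to a nonprincipal ultrafilter on this set of primes. We keep the names $X,Y,s_i$ for the resulting elements of $\calF$. The derivations $d/dX$ induce a derivation $u \mapsto u'$ of $\calF$, whose field of constants is the algebraically closed field $\calK$. For each $m$, the dimension bound above holds over $\calK$. It is quadratic in $m$, so
\begin{equation}
\label{E:two}
	\trdeg_\calK \calK(X,Y,s_1,s_2,s_3) \le 2.
\end{equation}
Let $\pi \in \calK$ be the class of the sequence of primes $p$, and write $u \mapsto u^\pi$ for the endomorphism of $\calF^\times$ induced by the $p$th power maps. It preserves $\calK^\times$, and $(u^\pi)'/u^\pi=\pi u'/u$.

Let $\Lambda$ be the subgroup of $\calF^\times/\calK^\times$ generated by $X,Y,s_1,s_2,s_3$. It is torsion-free. Taking orders at a zero of $X$ and at a zero of $Y$ shows that $X$ and $Y$ are independent in $\Lambda$, and that $X^aY^b$ is an $n$th power in $\Lambda$ only if $n$ divides $a$ and $b$. So $\Lambda$ has a basis $u_1,\dots,u_r$ with $u_1=X$ and $u_2=Y$. We represent each $u_i$ by a Laurent monomial in $X,Y,s_1,s_2,s_3$, and put $w_i:=u_i^\pi$.

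The $2r$ elements $u_i,w_i$ are multiplicatively independent modulo $\calK^\times$. Indeed, suppose that $\mathbf{u}^{\mathbf{a}}\mathbf{w}^{\mathbf{b}} \in \calK^\times$ with $\mathbf{a},\mathbf{b} \in \Z^r$. If $\mathbf{b} \ne 0$, then for almost all $p$ the function representing $\mathbf{w}^{\mathbf{b}}$ is the $p$th power of a nonconstant function, so its degree is at least $p(p-1)$. But the function representing $\mathbf{u}^{\mathbf{a}}$ has degree $O(p)$. Thus $\mathbf{b}=0$, and then $\mathbf{a}=0$.

Ax's theorem \cite[Theorem~3]{Ax} states that if $y_1,\dots,y_n,z_1,\dots,z_n$ lie in a differential field with field of constants $\calK$, with $n \ge 1$ and $y_i'=z_i'/z_i$, and the $z_i$ are multiplicatively independent modulo $\calK^\times$, then $\trdeg_\calK \calK(\mathbf{y},\mathbf{z}) \ge n+1$. Choose $y_1,\dots,y_r$ with $y_i'=u_i'/u_i$ in a differential extension of $\calF$ having no new constants. Applying the theorem to the $2r$ pairs $(y_i,u_i)$ and $(\pi y_i,w_i)$, and using \eqref{E:two}, we get
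\[
	2r+1 \le \trdeg_\calK \calK(\mathbf{y},\mathbf{u},\mathbf{w}) \le r+2+\trdeg_\calK \calK(\mathbf{w}).
\]
So $\trdeg_\calK \calK(\mathbf{w}) \ge r-1$. Since $w_1+w_2=1$, the elements $w_3,\dots,w_r$ are algebraically independent over $\calK(w_1,w_2)$.

Write $s_i=\lambda_i \mathbf{u}^{\mathbf{m}_i}$ with $\lambda_i \in \calK^\times$ and $\mathbf{m}_i \in \Z^r$. Then $\sum \lambda_i^\pi \mathbf{w}^{\mathbf{m}_i}=0$, and no nonempty proper subsum vanishes. Hence the exponents of $w_3,\dots,w_r$ are the same in all four terms. They are $0$, because $s_4=1$. Thus $s_i \in \calK^\times X^\Z Y^\Z$ for each $i$. The corresponding statement then holds for almost all $p$, a contradiction.
\end{proof}

From now on, fix $p$ as in Lemma~\ref{L:monomial}.

\begin{lemma}
\label{L:adjoin}
Let $K$ be good, and let $c \in K$ be outside $f(K \times K)$. Then the function field $L$ of the curve $X^p+tY^p=c$ over $K$ is good.
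\end{lemma}

\begin{proof}
Let $C$ be the projective closure of this curve. Since $tc \ne 0$, it is smooth and geometrically integral. In particular, $K$ is algebraically closed in $L$, so Lemma~\ref{L:nondegenerate} applies to $L$. Also $C(K)=\emptyset$, since $c$ is not a value of $f$ and $t$ is not a $p$th power. None of $c$, $c/t$, $t$ is a $p$th power in $K$.

Let $S \subset \PP^3$ be the surface \eqref{E:surface}. Suppose that $(x,y,z,w)$ is a collision in $L$. It defines a $K$-morphism $\varphi \colon C \to S$, which is nonconstant because $K$ is good.

Suppose first that two of $x,y,z,w$ are linearly dependent over $K$. The dependence defines a plane $\Pi$ containing $\varphi(C)$. On $\Pi$ the two corresponding terms of \eqref{E:surface} combine into a constant times the $p$th power of a coordinate, and the constant is nonzero by nondegeneracy. So $S \cap \Pi$ is a smooth plane curve of degree $p$. By the Hurwitz formula, $\varphi \colon C \to S \cap \Pi$ is an isomorphism. But $\Pi$ meets the line $x-z=y-w=0$, which lies in $S$, so $S \cap \Pi$ has a $K$-point. This contradicts $C(K)=\emptyset$.

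So the four coordinates are nonzero and their ratios are nonconstant. Apply Lemma~\ref{L:monomial} over an algebraic closure of $K$, after absorbing $c$, $t$, and the signs into the variables. It shows that, after scaling the collision, we have
\[
	(x,y,z,w)=\bigl(\lambda_i X^{a_i}Y^{b_i}\bigr)_{1 \le i \le 4},
\]
where the vectors $m_i:=(a_i,b_i)$ are distinct and their differences have entries of absolute value at most $4$. The $\lambda_i$ lie in $L$ and are algebraic over $K$, so they lie in $K^\times$.

Let $U:=X^p/c$, so that $1-U=tY^p/c$. For $m=(a,b) \in \Z^2$, put $M(m):=U^a(1-U)^b$, and let $\chi(m)$ be the class of $c^{a+b}t^{-b}$ in $K^\times/K^{\times p}$. Since $(X^aY^b)^p=c^{a+b}t^{-b}M(m)$, equation \eqref{E:surface} becomes
\begin{equation}
\label{E:relation}
	\mu_1M(m_1)+\mu_2M(m_2)+\mu_3M(m_3)+\mu_4M(m_4)=0,
\end{equation}
where $\mu_1,\dots,\mu_4 \in K^\times$ have classes $\chi(m_1)$, $t\chi(m_2)$, $\chi(m_3)$, $t\chi(m_4)$.

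The functions $M(m_i) \in \Q(U)$ are pairwise nonproportional, and we claim that their span has dimension $3$. If not, put $\rho:=M(m_2-m_1)$. Then $M(m_3-m_1)$ and $M(m_4-m_1)$ are polynomials of degree $1$ in $\rho$, with distinct nonzero roots $\alpha$ and $\beta$. So the nonconstant map $\rho \colon \PP^1 \to \PP^1$ takes the four values $0,\infty,\alpha,\beta$ only at the three points $U=0,1,\infty$, which is impossible.

Hence the relation \eqref{E:relation} is unique up to scaling, and the ratios $\mu_i/\mu_j$ are rational. Rational numbers are $p$th powers in $R \subset K$, so the $\mu_i$ all have the same class. That is,
\begin{equation}
\label{E:classes}
	\chi(m_3-m_1)=\chi(m_4-m_2)=1, \qquad \chi(m_1-m_2)=t \ne 1.
\end{equation}
Thus $\chi$ induces a nontrivial homomorphism on $(\Z/p\Z)^2$ that kills $m_3-m_1$ and $m_4-m_2$. The determinant of these two vectors is therefore divisible by $p$. Its absolute value is at most $32$, so it is $0$. Write $m_3-m_1=iv$ and $m_4-m_2=jv$, with $v=(a,b)$ primitive and $0<|i|,|j| \le 4$. Then $\chi(v)=1$.

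Since none of $c/t$, $c$, $t$ is a $p$th power, none of $a$, $b$, $a+b$ is $0$. So $A:=M(v)$ has a zero or pole at each of the points $U=0,1,\infty$. By \eqref{E:relation},
\[
	M(m_2-m_1)=-\frac{\mu_1+\mu_3A^i}{\mu_2+\mu_4A^j}.
\]
The zeros and poles of the left side lie in $A^{-1}(\{0,\infty\})$. So the right side, as a rational function of $A$, has no zero or pole outside $\{0,\infty\}$, and is a constant times a power of $A$. Then $m_2-m_1 \in \Z v$, so $\chi(m_1-m_2)=1$, contradicting \eqref{E:classes}.
\end{proof}

We can now prove Theorem~\ref{T:main}(a). The subfield $R(t)$ of $\R$ is good, by Lemma~\ref{L:start}. Suppose that $K \subset \R$ is countable and good, and that $c \in K$ is not a value of $f$ on $K$. Choose $X \in \R$ transcendental over $K$, and let $Y$ be the real solution of $X^p+tY^p=c$. Then $K(X,Y)$ is good, by Lemma~\ref{L:adjoin}. A union of a chain of good fields is good. So repeating this step countably many times, treating each element that appears at some later stage, yields a countable good subfield of $\R$ on which $f$ is surjective.

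\medskip

For part (b), we must name $t$ without adding a constant to the language. Let $h(t):=t^6+t+1$, and let $E$ be the affine curve $s^2=-h(t)$. Its smooth projective model has genus $2$, and $E(\R)=\emptyset$. The polynomial $h$ is irreducible modulo $2$ and has squarefree discriminant $-101 \cdot 431$, so its Galois group is $S_6$. Zarhin \cite{Zar} proved that if a polynomial of degree $n \ge 5$ has Galois group $S_n$, then the Jacobian of the associated hyperelliptic curve has geometric endomorphism ring $\Z$. We need two consequences.

First, the only nonconstant rational maps from $E$ to itself are $(t,s) \mapsto (t,\pm s)$. Indeed, such a map extends to an automorphism of the smooth projective model, and automorphisms act faithfully on the Jacobian. Second, over no field is there a nonconstant rational map from a Fermat curve to $E$. Indeed, the Jacobian of a Fermat curve is of CM type, and so are all its quotients.

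Let $T$ be the theory of fields $K$ of characteristic $0$ such that
\begin{enumerate}
\item[(i)] every irreducible polynomial over $\Q$ with a real root has a root in $K$;
\item[(ii)] $E(K)$ is nonempty, and all its points have the same first coordinate, which we call $t$;
\item[(iii)] for this $t$, there is no collision in $K$.
\end{enumerate}
By compactness, (i) says that $R$ embeds in $K$. Beyond the field axioms, $T$ can be written using only existential and universal sentences. So the union of a chain of models is a model, and any field between two models is a model. The field $K_0:=R(E)$ is a model, by the first consequence above and Lemma~\ref{L:start} with $g=d=2$.

\begin{lemma}
\label{L:surjective}
If $K$ is an existentially closed model of $T$, then $f \colon K \times K \to K$ is bijective.
\end{lemma}

\begin{proof}
Injectivity is (iii). Suppose that $c \in K$ is not a value, and form $L$ as in Lemma~\ref{L:adjoin}. Then $L$ is good, and $E(L)=E(K)$ by the second consequence above. So $L$ is a model of $T$ in which $f(x,y)=c$ has a solution. This contradicts the assumption that $K$ is existentially closed.
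\end{proof}

To axiomatize the existentially closed models, we need a degree bound. A \defi{presentation} over a field $k$ is an irreducible polynomial $P \in k[u_1,\dots,u_r,v]$, with $r \ge 0$, that is monic in $v$. Let $k_P$ be the fraction field of $k[\mathbf{u},v]/(P)$. Every finitely generated extension of $k$ has this form. An element of $k_P$ has \defi{complexity at most $B$} if it equals $N(\mathbf{u},v)/Q(\mathbf{u})$ for polynomials $N$ and $Q \ne 0$ of total degree at most $B$.

\begin{lemma}
\label{L:bounded}
There is a computable function $B(r,D)$ with the following property. Let $P \in k[u_1,\dots,u_r,v]$ be a presentation of total degree at most $D$, and let $t \in k_P^\times$ have complexity at most $D$. Then the coordinates of every point of $E(k_P)$ have complexity at most $B(r,D)$. If $k_P$ has a collision, then it has one whose coordinates have complexity at most $B(r,D)$.
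\end{lemma}

\begin{proof}
For $1 \le j \le r$, let $k_j$ be an algebraic closure of $k(u_i:i \ne j)$. Then $k_P \otimes_{k(\mathbf{u})} k_j(u_j)$ is the product of the function fields of the components of the plane curve $P=0$ over $k_j$. There are at most $D$ components. Each has genus $g \le D^2/2$, and on each of them $\deg v \le D$ and $\deg t \le D^2$. Call $\rho \in k_P$ \defi{small} if it has degree at most $3D^2$ on every component, for every $j$.

The coordinates of a point of $E(k_P)$ are small: a nonconstant map from a curve of genus $g$ to one of genus $2$ has degree at most $g-1$, and the coordinate functions of $E$ have degrees $2$ and $6$. If $k_P$ contains a primitive $p$th root of unity $\zeta$ or a $p$th root $\tau$ of $t$, then $(\zeta,0,1,0)$ or $(\tau,0,0,1)$ is a collision with small coordinates. Otherwise, Lemmas \ref{L:nondegenerate} and~\ref{L:height} show that every collision has small coordinates once it is scaled to make one coordinate $1$.

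It remains to bound the complexity of a small $\rho$. Let $n=[k_P:k(\mathbf{u})] \le D$, and let $\Tr$ be the trace of this extension. Taking the trace along a finite map of curves does not increase the degree of a function. So $\Tr(\rho v^i)$ for $0 \le i<n$ and $\Tr(v^i)$ for $0 \le i<2n$ have degree at most $4D^3$ as functions of each $u_j$. By Gauss's lemma, when they are written in lowest terms, their numerators and denominators have degree at most $4D^3$ in each $u_j$. Write $\rho=\sum_{l<n} \rho_l v^l$ with $\rho_l \in k(\mathbf{u})$. The $\rho_l$ solve the nonsingular linear system
\[
	\sum_{l<n} \rho_l \Tr(v^{i+l})=\Tr(\rho v^i) \qquad (0 \le i<n),
\]
so Cramer's rule gives a computable bound.
\end{proof}

\begin{lemma}
\label{L:companion}
The existentially closed models of $T$ are exactly the models of a computably axiomatized theory $T^*$, and $T^*$ is model complete.
\end{lemma}

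\begin{proof}
Let $K$ be a model of $T$, and let $P$ be a presentation over $K$. Then $K_P$ fails to be a model of $T$ if and only if it has a collision or a point of $E$ with first coordinate different from $t$. By Lemma~\ref{L:bounded}, for given $r$ and $D$ this is a first-order condition on the coefficients of $P$, and a formula for it can be computed from $r$ and $D$. Irreducibility of $P$ is first-order too. So we may let $T^*$ consist of $T$ and axioms expressing the following:
\begin{quote}
If $P$ is a presentation over $K$ such that $K_P$ is a model of $T$, and $Q \in K[\mathbf{u}]$ is nonzero, then $P$ has a zero in $K^{r+1}$ at which $Q$ does not vanish.
\end{quote}

Every existentially closed model satisfies this, since such a zero exists in $K_P$. Conversely, let $K$ be a model of $T^*$. Suppose that a finite system of polynomial equations over $K$ has a solution $\mathbf{b}$ in a model of $T$ containing $K$. (Inequations can be converted into equations by adding variables.) Then $K(\mathbf{b})$ is a model of $T$. Write it as $K_P$, and choose $Q \ne 0$ such that the coordinates of $\mathbf{b}$ lie in $K[\mathbf{u},v,1/Q]/(P)$. The axiom provides a $K$-algebra homomorphism from this ring to $K$, which maps $\mathbf{b}$ to a solution in $K$. So $K$ is existentially closed.

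In particular, every model of $T^*$ is existentially closed in every larger one, so $T^*$ is model complete by Robinson's test.
\end{proof}

\begin{lemma}
\label{L:decidable}
The theory $T^*$ has a model whose complete theory is decidable.
\end{lemma}

\begin{proof}
In explicitly given finitely generated extensions of $R$, one can compute, factor polynomials in several variables, and find presentations over $R$; see \cite[Chapter~19]{FJ}. One can also decide whether such a field, given with an embedding of $K_0$, is a model of $T$. Indeed, Lemma~\ref{L:bounded} with $k=R$ converts this into a first-order question about explicit elements of $R$, which Tarski's decision procedure answers.

Construct a computable chain $K_0 \subseteq K_1 \subseteq \cdots$ of models of $T$, finitely generated over $R$, as follows. At stage $m$, consider a polynomial $P \in K_m[\mathbf{u},v]$ that is monic in $v$. If $P$ is irreducible over $K_m$ and $(K_m)_P$ is a model of $T$, let $K_{m+1}:=(K_m)_P$. Otherwise, let $K_{m+1}:=K_m$. Schedule the polynomials so that every such polynomial over every $K_m$, in any number of variables, is considered infinitely often. The union $K$ is a computable model of $T$.

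Let $P$ and $Q$ be as in an axiom of $T^*$ for $K$. Choose a stage $m$ at which $P$ is considered and $Q$ is defined over $K_m$. Then $P$ is irreducible over $K_m$, and $(K_m)_P$ is a model of $T$ since it lies between $K_0$ and $K_P$. So $K_{m+1}=(K_m)_P$, and this field contains a zero of $P$ at which $Q$ does not vanish. Thus $K$ is a model of $T^*$.

By model completeness, $T^*$ and the quantifier-free diagram of $K$ together axiomatize a complete theory. This set of axioms is computably enumerable, so the theory is decidable. Hence the theory of $K$ is decidable.
\end{proof}

Lemmas \ref{L:surjective}, \ref{L:companion}, and~\ref{L:decidable} together prove Theorem~\ref{T:main}(b).

\end{document}
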